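\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\SVD}{\mathrm{SVD}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A Short Proof of the Optimal Error Bounds for\\ Sparse Tensor Singular Value Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
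\maketitle

\begin{abstract}
This article revisits the sparse tensor singular value decomposition, in which a tensor of low Tucker rank with row-sparse loadings is recovered from Gaussian noise. Zhang and Han proposed the STAT-SVD procedure for this problem and gave rate-optimal error bounds for the tensor and for each loading. We give a short proof of their upper bound, with the same procedure, thresholds and assumptions. One inequality describes every update, sparse or dense, and applying it twice finishes the error analysis. Two iterations therefore suffice, and a logarithmic factor disappears from the failure probability. The proof also accounts for a dependence between the initial screening and the later thresholding steps, which the original argument does not address.
\end{abstract}

\section{Introduction}\label{sec:intro}

Data indexed by three or more variables are often summarized by a few directions along each mode. Tensor SVD formalizes this task: one observes $\Y=\X+\Z$, where $\X$ has low Tucker rank and $\Z$ is noise, and estimates $\X$ together with its singular subspaces. The classical algorithms are the high-order SVD \citep{dmv2000a} and high-order orthogonal iteration (HOOI) \citep{dmv2000b}. Statistical and computational limits of the problem were studied by \cite{rm2014} and \cite{zx2018}. Later, \cite{lryz2021} gave deterministic perturbation bounds for HOOI and showed that, from a good start, one iteration already reconstructs the tensor at the optimal rate.

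When the loadings are sparse, orthogonal iteration can be combined with thresholding. This was analyzed by \cite{ma2013} for principal components and by \cite{ymb2016} for matrix denoising. Both papers compare the algorithm with an \emph{oracle sequence} that knows the support. For tensors, \cite{zh2019} introduced STAT-SVD, which projects and thresholds twice in each sparse update. Their main theorem bounds the error of the estimated tensor and of each estimated loading, and their lower bounds show that the rates are minimax optimal in a broad regime. The only proof of this theorem that we know is the original one. It has six steps, two of them carried out in a supplement, and rests on eight technical lemmas.

Two kinds of dependence make the theorem difficult. First, the noise inside the support is multiplied by projections that were estimated from the same noise. The original proof controls this by coupled recursions, a term-by-term expansion of the orthogonal complement of a Kronecker product, and a geometric induction that is repeated for dense modes. Second, rows outside the support must be removed by thresholds that leave almost no slack, although the projections applied to these rows depend on them through the initial screening. The original proof treats these rows as independent of the oracle sequence, which needs further justification once two modes are sparse (Remark~\ref{rm:dependence}).

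We handle the first difficulty with a single inequality. The estimated and true right singular spaces both lie in one Kronecker product of spaces of dimension at most $2r_l$, so one operator norm controls the whole interaction with the noise. The inequality reaches the optimal rate after two iterations, and no convergence analysis is needed. For the second difficulty, we use that the screening sees the relevant noise only through the lengths of its fibers, whose directions remain uniform. From \cite{zh2019} we keep the oracle sequence, the choice of the errors to be tracked, and a uniform noise bound, which we reprove. Beyond elementary linear algebra and probability, the only result we quote is a general tail bound for quadratic forms \citep{hkz2012}.

Section~\ref{sec:formulation} sets up the notation and the model, and Section~\ref{sec:method} recalls the procedure. The theorem is stated and discussed in Section~\ref{sec:theory} and proved in Section~\ref{sec:proofs}. Three standard lemmas are given in the appendix.

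\section{Problem Formulation}\label{sec:formulation}

\subsection{Notations and Preliminaries}

We follow the notation of \cite{zh2019}. Let $[n]=\{1,\ldots,n\}$, $p=p_1\cdots p_d$ and $p_{-k}=p/p_k$, and define $s,s_{-k},r,r_{-k}$ likewise. Put $L=\log p$. For a matrix $A$, we write $\sigma_i(A)$ for its $i$-th largest singular value and $\SVD_q(A)$ for the matrix of its $q$ leading left singular vectors. The spectral, Frobenius and nuclear norms are $\|A\|$, $\|A\|_F$ and $\|A\|_*$. A matrix is \emph{supported on} an index set if all its other rows vanish.

Let $\mathbb{O}_{m,q}$ be the set of $m\times q$ matrices with orthonormal columns, and let $P_U=UU^\top$. For $U,V\in\mathbb{O}_{m,q}$,
\[
\|\sin\Theta(U,V)\|_F=\|(I-P_V)U\|_F=\|P_U-P_V\|_F/\sqrt2,\qquad \sigma_q^2(U^\top V)\ge 1-\|\sin\Theta(U,V)\|_F^2 .
\]
If $H$ has rank $q$ and $U=\SVD_q(H)$, then writing $H=U(U^\top H)$ gives
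\begin{equation}\label{eq:angle}
\sigma_q(H)\,\|\sin\Theta(U,V)\|_F\le\|(I-P_V)H\|_F .
\end{equation}

Tensors are set in boldface. The mode-$k$ matricization of $\X$ is $X_k\in\R^{p_k\times p_{-k}}$, and $\llbracket\X;W_1,\ldots,W_d\rrbracket$ is $\X$ multiplied by $W_l$ along each mode $l$. Kronecker products are ordered so that $X_k\bigotimes_{l\ne k}W_l$ is the matricization of $\X$ multiplied by $W_l^\top$ along each mode $l\neq k$. For orthogonal projections $P_l$, inserting one factor at a time shows that
\begin{equation}\label{eq:telescope}
\|\X-\llbracket\X;P_1,\ldots,P_d\rrbracket\|_F\le\sum_{l=1}^d\|(I-P_l)X_l\|_F .
\end{equation}

\subsection{Sparse Tensor SVD Model}

The observation is
\[
\Y=\X+\Z\in\R^{p_1\times\cdots\times p_d},\qquad \X=\llbracket\mathbf{S};U_1,\ldots,U_d\rrbracket,\qquad U_k\in\mathbb{O}_{p_k,r_k},
\]
where $\X$ is fixed and $\Z$ has independent $N(0,\sigma^2)$ entries. For $k$ in a known set $J_s\subseteq[d]$ of sparse modes, $U_k$ has at most $s_k\le p_k$ nonzero rows. The other modes are called dense and have $s_k=p_k$. The signal strengths are $\lambda_k=\sigma_{r_k}(X_k)$ and $\lambda=\min_k\lambda_k$.

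\section{The STAT-SVD Procedure}\label{sec:method}

The procedure of \cite{zh2019} takes $\Y$, $J_s$, $\sigma$ and the ranks as input. Let $\cH_\eta$ set to zero each row of a matrix whose squared norm is less than $\eta$, and let
\[
\tau(q)=\sigma^2\big(q+2\sqrt{qL}+2L\big).
\]
\begin{enumerate}[label=Step \arabic*,leftmargin=*]
\item (Screening) Let $\hat I_k=[p_k]$ for $k\notin J_s$. For $k\in J_s$, let
\[
\hat I_k=\Big\{i:\ \|(Y_k)_{[i,:]}\|_2^2\ge\tau(p_{-k})\ \text{ or }\ \max_j|(Y_k)_{[i,j]}|\ge2\sigma\sqrt L\Big\}.
\]
\item (Initialization) Let $\tilde\Y$ equal $\Y$ on $\hat I_1\times\cdots\times\hat I_d$ and zero elsewhere. Set $\hat U_k=\SVD_{r_k}(\tilde Y_k)$.
\item (Iteration) One iteration updates the modes $k=1,\ldots,d$ in turn. With the most recent loadings, form $W=\bigotimes_{l\ne k}\hat U_l$ and $A=Y_kW$. If $k\notin J_s$, the new $\hat U_k$ is $\SVD_{r_k}(A)$. If $k\in J_s$, compute
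\begin{equation}\label{eq:update}
B=\cH_{\eta_k}(A),\qquad \hat V=\SVD_{r_k}(B^\top),\qquad \bar B=\cH_{\bar\eta_k}(A\hat V),
\end{equation}
where $\eta_k=\tau(r_{-k})$ and $\bar\eta_k=\tau(r_k)$. The new $\hat U_k$ is the orthonormal factor in the QR decomposition of $\bar B$.\footnote{The second threshold tests the rows of $A\hat V$, as in the proof of \cite{zh2019}. Their pseudo-code prints $A$ in this test.}
\item (Output) Return the loadings and $\hat\X=\llbracket\Y;P_{\hat U_1},\ldots,P_{\hat U_d}\rrbracket$.
\end{enumerate}
Any non-uniqueness in an SVD or QR decomposition is resolved by a fixed measurable rule. For dense modes we put $\eta_k=\bar\eta_k=0$ and take $\hat V$ from the same SVD of $A$ as $\hat U_k$. Then \eqref{eq:update} describes both kinds of update, and in both the columns of $\bar B$ lie in the span of the new $\hat U_k$.

\section{Theoretical Analysis}\label{sec:theory}

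We write the assumption $\log p_1\asymp\cdots\asymp\log p_d$ of \cite{zh2019} as $\log p_k\ge\gamma\log p$ for a fixed $\gamma>0$.

\begin{Theorem}[Upper bound]\label{th:main}
Let $d\ge2$ and $\log p_k\ge\gamma\log p$ for all $k$. There are constants $C_0$ and $C$, depending only on $d$ and $\gamma$, with the following property. Assume that
\begin{equation}\label{eq:snr}
\lambda\ge C_0\sigma\Big(\sqrt{s\log p}+\sum_ks_kr_k+\max_kr_{-k}\Big),
\end{equation}
and fix an integer $T\ge2$. Then, with probability at least $1-CT(p_1+\cdots+p_d)/p$, the STAT-SVD estimates after each of the iterations $2,\ldots,T$ satisfy
\begin{align}
\|\hat\X-\X\|_F^2&\le C\sigma^2\Big(r_1\cdots r_d+\sum_ks_kr_k+\sum_{k\in J_s}s_k\log p_k\Big),\label{eq:tensor}\\
\|\sin\Theta(\hat U_k,U_k)\|_F^2&\le
\begin{cases}
\big\{C\sigma^2(s_kr_k+s_k\log p_k)/\lambda_k^2\big\}\wedge r_k,&k\in J_s,\\
\big\{C\sigma^2p_kr_k/\lambda_k^2\big\}\wedge r_k,&k\notin J_s.
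\end{cases}\label{eq:loading}
\end{align}
On the same event, \eqref{eq:tensor} also holds after the first iteration.
\end{Theorem}

\begin{Remark}\rm
Theorem 1 of \cite{zh2019} asserts \eqref{eq:tensor} and \eqref{eq:loading} under the same assumptions, within $O(ds\log p)$ iterations and with failure probability $C(p_1+\cdots+p_d)\log(s\log p)/p$. The case $T=2$ implies it, without the factor $\log(s\log p)$. Their proof runs the procedure for a number of iterations of order $\log(ds\log p)$. Taking $T$ of this order gives their failure probability, for any rule that stops between iterations $2$ and $T$. Their constants, like ours, depend on $d$ and $\gamma$. The last assertion of Theorem~\ref{th:main} is a sparse analogue of the one-iteration result of \cite{lryz2021}.
\end{Remark}

\begin{Remark}[Outline of the proof]\rm
Take $\sigma=1$ and let $E_k=\|(I-P_{\hat U_k})X_k\|_F$. After fixing an event for the noise (Step 1), we start the oracle sequence with an entrywise bound (Step 2). Each update then satisfies, up to a constant factor,
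\[
E_k\le\omega_k+\frac M\lambda\sum_{l\ne k}E_l ,
\]
where $\omega_k$ is the target rate and $M$ is an operator norm bound for the noise (Step 3). The first iteration reduces the last term to order $M$, and the second reduces it to order $\sqrt L$, which is within the target (Step 4). Finally, the actual and oracle sequences coincide with high probability (Step 5).
\end{Remark}

\begin{Remark}[Dependence on the screening]\label{rm:dependence}\rm
Step 6 of the proof in the arXiv version of \cite{zh2019} conditions on the noise inside the support of $\X$ and then regards the oracle sequence as fixed. That sequence, however, starts from index sets computed from entire rows of $Y_k$. If modes $k$ and $l$ are both sparse, the rows screened in mode $l$ contain the off-support noise that is later thresholded in mode $k$. The thresholded norms are then no longer guaranteed to have conditional $\chi^2$ laws. Step 5 below shows that the required tail bound still holds, up to a factor $e$.
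\end{Remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:main}}

By scaling, let $\sigma=1$. We write $x\lesssim y$ if $x\le Cy$ for a constant $C$ that depends only on $d$ and $\gamma$. These constants do not depend on $C_0\geq 1$, which is chosen large compared with them. We may assume that $p$ is large, and in particular that $L\ge2$, because for bounded $p$ the probability bound is vacuous when $C$ is large.

\paragraph{Step 1 (Notation and conditions).}
If $s_k>p_k/2$, replace $s_k$ by $p_k$. This at most doubles $s_k$ and so affects only the constants. Choose a set $I_k$ of size $s_k$ on which $U_k$ is supported. Then either $I_k=[p_k]$, or $k\in J_s$ and $p_k-s_k\ge p_k/2$. Put $I_{-k}=\prod_{l\ne k}I_l$. Let $\Z^\circ$ equal $\Z$ on the \emph{block} $I_1\times\cdots\times I_d$ and zero elsewhere, and let $\Y^\circ=\X+\Z^\circ$. Let $R_k=\SVD_{r_k}(X_k^\top)$. Its columns lie in $\bigotimes_{l\ne k}\operatorname{span}(U_l)$, so it is supported on $I_{-k}$.

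Define
\[
b^2=\sum_ls_lr_l+\max_lr_{-l},\qquad M=b+\sqrt L,\qquad \omega_k^2=s_kr_k+s_kL\,1_{\{k\in J_s\}} .
\]
All the arithmetic that we need is contained in
\begin{equation}\label{eq:scales}
\sqrt{r_kL}\lesssim\omega_k,\qquad\quad \omega_k+M\lesssim b\sqrt L\lesssim\sqrt{sL},\qquad\quad \sqrt{sL}+bM\lesssim\lambda/C_0 .
\end{equation}
The first bound uses $r_k\le s_k$ for a sparse mode and $L\le p_k/\gamma$ for a dense mode. For the second, $\lambda>0$ forces $r_l\le r_{-l}\le s_{-l}$, so that $b^2\le(d+1)s$. The third follows from \eqref{eq:snr}, since $bM=b^2+b\sqrt L$.

Let $\cE$ be the event that the following conditions hold for all $k$.
\begin{enumerate}[label=(A\arabic*)]
\item Every entry of $\Z$ is less than $2\sqrt L$ in absolute value, and $\|(Z_k)_{[i,:]}\|_2^2<\tau(p_{-k})$ for $i\notin I_k$.
\item $\|Z_k^\circ R_k\|_F\lesssim\omega_k$.
\item $\|Z_k^\circ\bigotimes_{l\ne k}W_l\|\lesssim M$ for all $W_l$ with $p_l$ rows, at most $2r_l$ columns and $\|W_l\|\le1$.
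\item $\|\llbracket\Z^\circ;W_1^\top,\ldots,W_d^\top\rrbracket\|_F\lesssim\sqrt r+M$ for all $W_l\in\mathbb{O}_{p_l,r_l}$.
\end{enumerate}
Then $\PP(\cE^c)\lesssim\sum_kp_k/p$. Indeed, (A1) and (A2) follow from the Gaussian tail bound and Lemma~\ref{lm:quadratic}, because $\|Z_k^\circ R_k\|_F^2\sim\chi^2_{s_kr_k}$. Conditions (A3) and (A4) follow from Lemma~\ref{lm:net} with $x=L$. For (A3) take $q_k=1$ and $q_l=2r_l$ for $l\ne k$, and for (A4) take $q_l=r_l$ for all $l$.

\paragraph{Step 2 (Initialization of the oracle sequence).}
Let $I_k^\circ=[p_k]$ for $k\notin J_s$. For $k\in J_s$, let
\begin{equation}\label{eq:oracle-sets}
I_k^\circ=\Big\{i\in I_k:\ \|(Y_k)_{[i,:]}\|_2^2\ge\tau(p_{-k})\ \text{ or }\ \max_j|(Y_k^\circ)_{[i,j]}|\ge2\sqrt L\Big\}.
\end{equation}
By (A1), $\hat I_k=I_k^\circ$ on $\cE$. The \emph{oracle sequence} is the procedure run with $\Y^\circ$ and $I_k^\circ$ in place of $\Y$ and $\hat I_k$. Until the end of Step 4 we work on $\cE$, and all estimates refer to this sequence. Call $\hat U_k$ \emph{admissible} if it is supported on $I_k$ and
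\[
E_k:=\|(I-P_{\hat U_k})X_k\|_F\le\lambda/(4d).
\]

An entry of the block that survives the screening has error less than $2\sqrt L$. An entry that is discarded has $|Y|<2\sqrt L$, and hence $|X|<4\sqrt L$. Outside the block, $\tilde\Y$ and $\X$ both vanish. Thus
\[
\|\tilde\Y-\X\|_F\le4\sqrt{sL}\lesssim\lambda/C_0 .
\]
Lemma~\ref{lm:projection} gives $E_k\le8\sqrt{sL}$. Also $\sigma_{r_k}(\tilde Y_k)>0$ by Weyl's inequality, so $\hat U_k$ lies in the column space of $\tilde Y_k$ and is supported on $I_k$. For large $C_0$, all initial loadings are therefore admissible.

\paragraph{Step 3 (One update).}
Consider an update of mode $k$ in which the other loadings are admissible. Put
\[
\bar E=\sum_{l\ne k}E_l\le\lambda/4,\qquad Q=W\hat V\in\mathbb{O}_{p_{-k},r_k},\qquad \delta=\|\sin\Theta(Q,R_k)\|_F .
\]
We claim that the new $\hat U_k$ is admissible, and that
\begin{equation}\label{eq:key}
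\delta\le\tfrac12,\qquad\qquad E_k\lesssim\omega_k+M\bar E/\lambda .
\end{equation}
We use twice that $\cH_\eta$ moves a matrix supported on $I_k$ by at most $\sqrt{s_k\eta}$ in Frobenius norm.

\emph{First thresholding.} We have $B=X_kW+Z_k^\circ W+(B-A)$ and $I-P_Q=(I-P_W)+W(I-P_{\hat V})W^\top$. By \eqref{eq:angle}, \eqref{eq:telescope}, Lemma~\ref{lm:projection} and (A3),
\[
\lambda\delta\le\|X_k(I-P_Q)\|_F\le\|X_k(I-P_W)\|_F+\|X_kW(I-P_{\hat V})\|_F\le\bar E+C\beta,
\]
where $\beta=\sqrt{r_k}\,M+\sqrt{s_k\eta_k}$. Since $\eta_k\lesssim(r_{-k}+L)1_{\{k\in J_s\}}$, the bounds \eqref{eq:scales} give
\[
\beta\lesssim bM+\sqrt{sL}\lesssim\lambda/C_0\qquad\text{and}\qquad\beta\lesssim b\sqrt{r_kL}+b\,\omega_k\lesssim b\,\omega_k .
\]
The first bound yields $\delta\le1/2$ for large $C_0$. The second, together with $bM\lesssim\lambda$, yields
\begin{equation}\label{eq:Mdelta}
M\delta\lesssim\omega_k+M\bar E/\lambda .
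\end{equation}

\emph{Second thresholding.} Let $W_l$ be an orthonormal basis of $\operatorname{span}(U_l,\hat U_l)$, and let $W'=\bigotimes_{l\ne k}W_l$. The columns of both $Q$ and $R_k$ lie in the span of $W'$, and hence so do those of $(I-P_{R_k})Q$. By (A3),
\[
\|Z_k^\circ(I-P_{R_k})Q\|_F\le\|Z_k^\circ W'\|\,\|(I-P_{R_k})Q\|_F\lesssim M\delta .
\]
Now $A\hat V=X_kQ+Z_k^\circ Q$ and $s_k\bar\eta_k\lesssim\omega_k^2$. Therefore (A2) and \eqref{eq:Mdelta} give
\begin{equation}\label{eq:barB}
\|\bar B-X_kQ\|_F\le\sqrt{s_k\bar\eta_k}+\|Z_k^\circ R_k\|_F+\|Z_k^\circ(I-P_{R_k})Q\|_F\lesssim\omega_k+M\bar E/\lambda .
\end{equation}

\emph{The new loading.} We have $X_kQ=(X_kR_k)(R_k^\top Q)$, and $\sigma_{r_k}(R_k^\top Q)\ge1/2$ because $\delta\le1/2$. Since $(I-P_{\hat U_k})\bar B=0$,
\[
E_k=\|(I-P_{\hat U_k})X_kR_k\|_F\le2\|(I-P_{\hat U_k})X_kQ\|_F\le2\|\bar B-X_kQ\|_F ,
\]
which proves \eqref{eq:key}. The right side of \eqref{eq:barB} is at most $\omega_k+M\lesssim\lambda/C_0$, while $\sigma_{r_k}(X_kQ)\ge\lambda/2$. For large $C_0$, it follows that $E_k\le\lambda/(4d)$ and that $\bar B$ has rank $r_k$. So $\hat U_k$ has the same span as $\bar B$, is supported on $I_k$, and is admissible.

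\paragraph{Step 4 (Two iterations).}
By Steps 2 and 3, all loadings in the oracle sequence are admissible. Hence \eqref{eq:key} shows that every update returns
\begin{equation}\label{eq:first}
E_k\lesssim\omega_k+M\lesssim b\sqrt L .
\end{equation}
From the second iteration on, we thus have $\bar E\lesssim b\sqrt L$. Applying \eqref{eq:key} once more, and then \eqref{eq:scales},
\[
E_k\lesssim\omega_k+\frac{bM}{\lambda}\sqrt L\lesssim\omega_k .
\]
This proves \eqref{eq:loading}, by \eqref{eq:angle}, the bound $L\le\gamma^{-1}\log p_k$, and the trivial bound $\|\sin\Theta\|_F^2\le r_k$. After any iteration, \eqref{eq:telescope}, (A4) and \eqref{eq:first} give
\[
\|\hat\X-\X\|_F\le\sum_kE_k+\|\llbracket\Z^\circ;\hat U_1^\top,\ldots,\hat U_d^\top\rrbracket\|_F\lesssim\sum_k\omega_k+M+\sqrt r .
\]
As $M^2\lesssim r+\sum_k\omega_k^2$, this proves \eqref{eq:tensor}.

\paragraph{Step 5 (The actual sequence equals the oracle sequence).}
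Fix a mode $k$ with $I_k\ne[p_k]$, and let $n=p_k-s_k\ge p^\gamma/2$. Let $N$ be the submatrix of $Z_k$ with rows outside $I_k$ and columns in $I_{-k}$. Fix an oracle update of mode $k$. Let $F\in\R^{s_{-k}\times q}$ consist of the rows in $I_{-k}$ of either $W$ (with $q=r_{-k}$) or $Q$ (with $q=r_k$). We shall find an event $\cV_k$, independent of these choices and of probability at least $1-1/p$, such that each row $z$ of $N$ satisfies
\begin{equation}\label{eq:null}
\PP\big(\cE\cap\cV_k\cap\{\|zF\|_2^2\ge\tau(q)\}\big)\le e/p .
\end{equation}

\emph{(a) Conditioning.} For $a\in I_{-k}$, let $v_a=\|N_{[:,a]}\|_2^2/n$. Let $\cG$ be the $\sigma$-field generated by $v=(v_a)$ and the entries of $\Z$ outside $N$. The block does not meet $N$, and neither does a row of $Y_k$ with index in $I_k$. For $l\ne k$, a row of $Y_l$ contains each column of $N$ either entirely or not at all. Hence $\Y^\circ$ and the sets \eqref{eq:oracle-sets} are $\cG$-measurable, and so is $F$.

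Given $\cG$, the columns of $N$ have independent uniform directions. So $z_a=\sqrt{v_a}\,x_a$, where the $x_a$ are independent, and each is distributed as $\sqrt n\,\theta_1$ for $\theta$ uniform on the unit sphere of $\R^n$. For $g\sim N(0,I_n)$, Jensen's inequality gives
\[
\EE g_1^{2m}=\EE\|g\|_2^{2m}\,\EE\theta_1^{2m}\ge n^m\,\EE\theta_1^{2m}.
\]
The odd moments vanish, so $\EE[\exp\langle\alpha,x\rangle\mid\cG]\le\exp(\|\alpha\|_2^2/2)$ for all $\alpha$. Lemma~\ref{lm:quadratic} therefore applies to $\|zF\|_2^2$ conditionally on $\cG$, with $\Gamma=F^\top\diag(v)F$. Put $\varepsilon=1/(4L)$ and consider the $\cG$-measurable event
\begin{equation}\label{eq:Gamma}
\|\Gamma\|\le1+\varepsilon,\qquad\tr\Gamma\le q+\varepsilon\sqrt q .
\end{equation}
On this event $\tr(\Gamma^2)\le(1+\varepsilon)^2q$. With conditional probability at least $1-e^{-(L-1)}$, we then have
\begin{align*}
\|zF\|_2^2&\le q+\varepsilon\sqrt q+(1+\varepsilon)\big(2\sqrt{q(L-1)}+2(L-1)\big)\\
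&\le\tau(q)-\sqrt{q/L}-2+\varepsilon\big(3\sqrt{qL}+2L\big)<\tau(q).
\end{align*}
To prove \eqref{eq:null}, it remains to choose $\cV_k$ so that \eqref{eq:Gamma} holds on $\cE\cap\cV_k$.

\emph{(b) The trace.} For $U\in\mathbb{O}_{m,h}$, let $\ell(U)$ be the diagonal of $P_U$ divided by $\sqrt h$. Its entries sum to $\sqrt h$, it has $\|\ell(U)\|_2\le1$, and $\ell(U\otimes U')=\ell(U)\otimes\ell(U')$. For $U,V\in\mathbb{O}_{m,h}$, the matrix $P_U-P_V$ has rank at most $2h$, so
\begin{equation}\label{eq:leverage}
\|\ell(U)-\ell(V)\|_1\le h^{-1/2}\|P_U-P_V\|_*\le2\|\sin\Theta(U,V)\|_F .
\end{equation}
Let $\cA\subset\R^{I_{-k}}$ consist of $\ell(R_k)$ and all products $\bigotimes_{l\ne k}\alpha_l$, where each $\alpha_l$ is either $\ell(U_l)$ or a coordinate vector of $\R^{I_l}$. This is a deterministic set of at most $2^dp$ vectors of norm at most one. With $u=2^{-d}\varepsilon$, define
\[
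\cV_k=\big\{|\langle v-\mathbf{1},\alpha\rangle|\le u\ \text{ for all }\alpha\in\cA\big\}.
\]
Here $\langle v-\mathbf{1},\alpha\rangle=\sum_{j,a}\alpha_a(N_{ja}^2-1)/n$, and $\log\EE e^{t(g_1^2-1)}\le2t^2$ for $|t|\le1/4$. Chernoff's bound with parameter $nu/4$ gives $\PP(\cV_k^c)\le2|\cA|e^{-nu^2/8}$. This is at most $1/p$ for large $p$, since $n\ge p^\gamma/2$.

Now work on $\cE\cap\cV_k$. The set $\cA$ contains the coordinate vectors, so $\|\Gamma\|\le\max_av_a\le1+\varepsilon$. By admissibility, \eqref{eq:angle}, \eqref{eq:key} and \eqref{eq:leverage},
\[
\|\ell(\hat U_l)-\ell(U_l)\|_1\le1\qquad\text{and}\qquad\|\ell(Q)-\ell(R_k)\|_1\le1 .
\]
Expanding $\ell(W)=\bigotimes_{l\ne k}\ell(\hat U_l)$, we see that both $\ell(W)$ and $\ell(Q)$ are linear combinations of elements of $\cA$ whose coefficients have absolute sum at most $2^d$. Both $W$ and $Q$ are supported on $I_{-k}$, so $F$ has orthonormal columns, and
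\[
\tr\Gamma=q+\sqrt q\,\langle v-\mathbf{1},\ell(F)\rangle\le q+2^du\sqrt q=q+\varepsilon\sqrt q .
\]
This proves \eqref{eq:Gamma}, and hence \eqref{eq:null}.

\emph{(c) Conclusion.} The first $T$ iterations involve at most $2T\sum_kp_k$ pairs $(z,F)$. By a union bound, with probability at least $1-CT\sum_kp_k/p$, the event $\cE$ holds and $\|zF\|_2^2<\tau(q)$ for all of these pairs. On this event the actual and oracle sequences have the same initialization, by Step 2. Suppose they agree up to an update of mode $k$. Since $W$ is supported on $I_{-k}$, the matrices $Y_kW$ and $Y_k^\circ W$ have the same rows in $I_k$. The remaining rows of $Y_kW$, if there are any, have the form $zF$ and are removed by the first threshold. So the two sequences have the same $B$ and $\hat V$. In the same way, the second threshold removes the rows of $Y_kQ$ outside $I_k$, so they have the same $\bar B$ and $\hat U_k$. By induction the loadings agree for $T$ iterations. They are supported on the sets $I_k$, so the estimates $\hat\X$ agree as well. The bounds of Step 4 therefore hold for STAT-SVD. \quad$\square$

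\appendix

\section{Technical Lemmas}

The first lemma is a known projection bound; see \citet[Theorem 2]{lhz2021}. We include a short proof.

\begin{Lemma}[Projection error]\label{lm:projection}
Let $B=H+\Delta_1+\Delta_2$, where $H$ has rank at most $q$, and let $V=\SVD_q(B^\top)$. Then
\[
\|H(I-P_V)\|_F\le2\sqrt q\,\|\Delta_1\|+2\|\Delta_2\|_F .
\]
By transposition, the same bound holds for $\|(I-P_U)H\|_F$ with $U=\SVD_q(B)$.
\end{Lemma}

\noindent\textbf{Proof of Lemma \ref{lm:projection}.} Use the unitarily invariant norm $\|A\|_{(q)}=(\sum_{i\le q}\sigma_i^2(A))^{1/2}$, which is at most both $\sqrt q\|A\|$ and $\|A\|_F$. By Weyl's inequality, $\sigma_i(B(I-P_V))=\sigma_{q+i}(B)\le\sigma_i(B-H)$. Since $H(I-P_V)$ has rank at most $q$,
\[
\|H(I-P_V)\|_F=\|H(I-P_V)\|_{(q)}\le\|B(I-P_V)\|_{(q)}+\|B-H\|_{(q)}\le2\|\Delta_1+\Delta_2\|_{(q)} .\quad\square
\]

Bounds of the next type appear in \cite{zx2018} and \cite{zh2019}. The proof is the usual net argument for a multilinear form, as in \cite{ts2014}.

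\begin{Lemma}[Uniform noise bound]\label{lm:net}
Let $\G\in\R^{s_1\times\cdots\times s_d}$ have independent $N(0,1)$ entries. Fix positive integers $q_1,\ldots,q_d$ and $x>0$, and put $m=\prod_lq_l+\sum_ls_lq_l$. With probability at least $1-e^{-x}$,
\[
\sup_{W_l\in\R^{s_l\times q_l},\ \|W_l\|\le1}\|\llbracket\G;W_1^\top,\ldots,W_d^\top\rrbracket\|_F\le2\sqrt{2m\log(6d+6)+2x}.
\]
\end{Lemma}

\noindent\textbf{Proof of Lemma \ref{lm:net}.} The left side is the supremum $\xi$ of the multilinear form $\langle\G,\llbracket\D;W_1,\ldots,W_d\rrbracket\rangle$ over $\|\D\|_F\le1$ and $\|W_l\|\le1$. Each value of the form is a centered Gaussian variable of variance at most one. Take a $1/(2d+2)$-net of each of the $d+1$ unit balls, in its own norm. By the volume bound, the product of these nets can be chosen to have at most $(6d+6)^m$ points. Moving the arguments to the nets one at a time changes the form by at most $\xi/2$ in total. So $\xi$ is at most twice the maximum over the product net, and a union bound finishes the proof. \quad$\square$

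\medskip
The last lemma is the centered case of \citet[Theorem 1 in the arXiv version]{hkz2012}.

\begin{Lemma}[Tail bound for quadratic forms]\label{lm:quadratic}
Let $x$ be a random vector with $\EE\exp\langle\alpha,x\rangle\le\exp(\|\alpha\|_2^2/2)$ for all $\alpha$. Let $A$ be a fixed matrix and $\Gamma=AA^\top$. For every $t>0$,
\[
\PP\Big(\|Ax\|_2^2>\tr\Gamma+2\sqrt{t\tr(\Gamma^2)}+2t\|\Gamma\|\Big)\le e^{-t}.
\]
In particular, $\PP(\chi_q^2\ge q+2\sqrt{qL}+2L)\le1/p$.
\end{Lemma}

\begin{thebibliography}{99}

\bibitem[De Lathauwer et al.(2000a)]{dmv2000a}
De Lathauwer, L., De Moor, B., and Vandewalle, J. (2000a). A multilinear singular value decomposition. \emph{SIAM J. Matrix Anal. Appl.}, 21, 1253--1278.

\bibitem[De Lathauwer et al.(2000b)]{dmv2000b}
De Lathauwer, L., De Moor, B., and Vandewalle, J. (2000b). On the best rank-1 and rank-$(R_1,R_2,\ldots,R_N)$ approximation of higher-order tensors. \emph{SIAM J. Matrix Anal. Appl.}, 21, 1324--1342.

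\bibitem[Hsu et al.(2012)]{hkz2012}
Hsu, D., Kakade, S. M., and Zhang, T. (2012). A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electron. Commun. Probab.}, 17. arXiv:1110.2842.

\bibitem[Luo et al.(2021a)]{lhz2021}
Luo, Y., Han, R., and Zhang, A. R. (2021a). A Schatten-$q$ low-rank matrix perturbation analysis via perturbation projection error bound. \emph{Linear Algebra Appl.}, 630. arXiv:2008.01312.

\bibitem[Luo et al.(2021b)]{lryz2021}
Luo, Y., Raskutti, G., Yuan, M., and Zhang, A. R. (2021b). A sharp blockwise tensor perturbation bound for orthogonal iteration. \emph{J. Mach. Learn. Res.}, 22. arXiv:2008.02437.

\bibitem[Ma(2013)]{ma2013}
Ma, Z. (2013). Sparse principal component analysis and iterative thresholding. \emph{Ann. Statist.}, 41, 772--801.

\bibitem[Richard and Montanari(2014)]{rm2014}
Richard, E. and Montanari, A. (2014). A statistical model for tensor PCA. \emph{Advances in Neural Information Processing Systems}, 27.

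\bibitem[Tomioka and Suzuki(2014)]{ts2014}
Tomioka, R. and Suzuki, T. (2014). Spectral norm of random tensors. arXiv:1407.1870.

\bibitem[Yang et al.(2016)]{ymb2016}
Yang, D., Ma, Z., and Buja, A. (2016). Rate optimal denoising of simultaneously sparse and low rank matrices. \emph{J. Mach. Learn. Res.}, 17. arXiv:1405.0338.

\bibitem[Zhang and Han(2019)]{zh2019}
Zhang, A. and Han, R. (2019). Optimal sparse singular value decomposition for high-dimensional high-order data. \emph{J. Amer. Statist. Assoc.}, 114, 1708--1725. arXiv:1809.01796.

\bibitem[Zhang and Xia(2018)]{zx2018}
Zhang, A. and Xia, D. (2018). Tensor SVD: statistical and computational limits. \emph{IEEE Trans. Inform. Theory}, 64, 7311--7338.

\end{thebibliography}

\end{document}
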